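\documentclass{article}

\usepackage[a4paper, margin=2.2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{thmtools, thm-restate}
\usepackage[colorlinks=true, linkcolor=blue, hypertexnames=false]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Run}{\mathrm{Run}}
\newcommand{\NC}{\mathrm{NC}}
\newcommand{\tito}{\mathrm{tito}}
\newcommand{\ncA}{nc_c^{\widetilde{A}}}

\begin{document}

\begin{center}
{\bfseries\Large A short proof of the extension of Reading's bijection\\ to sortable biclosed sets in affine type $A$}
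\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\textsc{Abou Yassin} defined the $c$-sortable biclosed sets of the affine symmetric group and showed that \textsc{Reading}'s map extends to a bijection from these sets onto the $c$-noncrossing partitions. We give a short proof of this theorem, for every rank and every \textsc{Coxeter} element. The bijection sends a total order on $\ZZ$ to its partition into descending runs, and we obtain its inverse as the transitive closure of one explicit relation. We also prove the pattern avoidance criterion for $c$-sortable affine permutations by a direct induction, with no computation in the root system.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

\paragraph*{Context}
Let $c$ be a \textsc{Coxeter} element of a \textsc{Coxeter} group $W$. When $W$ is finite, \textsc{Reading} \cite{Rea07} constructed a bijection $nc_c$ from the $c$-sortable elements to the set $\NC(W,c)$ of $c$-noncrossing partitions. For infinite $W$ this map is injective, but in general not surjective \cite{RS11}.

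For the affine symmetric group, \textsc{Abou Yassin} \cite{AY26} found the missing preimages among the biclosed sets of reflections, which \textsc{Barkley} and \textsc{Speyer} \cite{BS24} encode by translation-invariant total orders on $\ZZ$ (TITOs). The two theorems below are those of \cite{AY26}, the second being the main one. The notation is explained in Sections \ref{sec:background} and \ref{ssec:sortable}.

\begin{restatable}[Pattern criterion]{maintheorem}{thmA}\label{thm:A}
Let $c$ be a Coxeter element of the affine symmetric group and let $\ZZ = L \sqcup R$ be its coloring. An affine permutation is $c$-sortable if and only if there are no integers $i<j<k$ that appear in its one-line notation in the order $kij$ with $j \in L$, or in the order $jki$ with $j \in R$.
\end{restatable}

\begin{restatable}[Extended bijection]{maintheorem}{thmB}\label{thm:B}
Let $W$ be the affine symmetric group $\widehat{\mathfrak S}_n$, with $n \geq 2$, and let $c$ be any Coxeter element. Then $\ncA$ maps the $c$-sortable biclosed sets bijectively onto $\NC(W,c)$. If $w \in W$ is $c$-sortable, then so is its inversion set $N(w)$, and $\ncA(N(w)) = nc_c(w)$.
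\end{restatable}

In \cite{AY26}, injectivity comes from \textsc{Barkley}'s bijection between widely generated TITOs and cyclic noncrossing arc diagrams \cite{Bar25}. Most of the work goes into surjectivity. It requires a study of an ultimately periodic sequence of neighboring arcs, a choice of representatives modulo $n$ that depends on the period, and a selection algorithm that orders these representatives. Theorem \ref{thm:A} is obtained there by computing the form $\omega_c$ and classifying the generalized rank two parabolic subgroups. The proofs below use none of these ingredients.

\paragraph*{Outline of the paper}
Section \ref{sec:background} fixes the notation and states the three results that we quote: the TITO model of biclosed sets, the planar model of $\NC(W,c)$, and the fact that $nc_c$ takes values in $\NC(W,c)$. They underlie the definition of the maps in Theorem \ref{thm:B}, and all three are also background in \cite{AY26}. Section \ref{sec:sortable} proves Theorem \ref{thm:A}.

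Section \ref{sec:runs} contains the main idea, which is to construct the inversions of the preimage instead of a window for it. If $a<b$ are consecutive in a part of a noncrossing partition $P$, then $b$ has to precede $a$, and pattern avoidance forces some further inversions between $a$ and $b$. The transitive closure of the forced inversions is already the inversion set of a pattern avoiding order $\prec_P$, and the runs of this order are the parts of $P$ (Proposition \ref{prop:key}). Since no choice is made, translation invariance is automatic. Section \ref{sec:bijection} deduces Theorem \ref{thm:B}.

\paragraph*{Earlier work}
Recovering an order from its descents by a join, that is by a transitive closure, is the principle of \textsc{Reading}'s noncrossing arc diagrams \cite{Rea15} and of their cyclic version \cite{Bar25}. This route is mentioned in \cite[\S4.1]{AY26} and set aside there, because the link between these joins and $c$-sortability was not apparent. Our contribution is a direct argument that makes it work. Proposition \ref{prop:key} is a combinatorial counterpart of the fact that a set of hom-orthogonal bricks can be recovered from the torsion class it generates \cite{BCZ19}; see \cite{IT09} for the connection with $nc_c$. The case of a single color, that of $312$-avoiding TITOs, was treated by \textsc{Barkley} and \textsc{Defant} \cite{BD25}, and \textsc{Li} \cite{Li26} gave a recursive inverse for it. Lemma \ref{lem:blocks} is a two-color version of the description of blocks in \cite[\S3]{BD25}. The induction of Section \ref{sec:sortable} is the one that \textsc{Reading} and \textsc{Speyer} use for \cite[Theorem 4.3]{RS11}, carried out on the one-line notation.

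\section{Background}\label{sec:background}

\paragraph{Total orders on $\ZZ$}
Let $\prec$ be a total order on $\ZZ$. An \emph{inversion} is a pair $(a,b)$ with $a<b$ and $b \prec a$. It is a \emph{descent} if $a$ comes immediately after $b$. The \emph{runs} are the classes of the equivalence relation generated by the descents, and they form a partition $\Run(\prec)$ of $\ZZ$. Each run is an interval of $\prec$ along which the integers decrease.

An \emph{arc} of a partition of $\ZZ$ is a pair $(a,b)$, with $a<b$, of elements of one part such that no element $j$ of that part satisfies $a<j<b$. A partition is determined by its arcs, and the arcs of $\Run(\prec)$ are the descents of $\prec$.

\paragraph{The affine symmetric group}
Fix $n \geq 2$. For $a \not\equiv b \bmod n$, the \emph{reflection} $t_{a,b}$ is the permutation of $\ZZ$ that swaps $a+pn$ and $b+pn$ for all $p \in \ZZ$. The elements $s_i = t_{i,i+1}$, indexed modulo $n$, generate the \textsc{Coxeter} group $W = \widehat{\mathfrak S}_n$ of type $\widetilde A_{n-1}$. The \emph{one-line notation} of $w \in W$ is the total order
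\[ \cdots \prec_w w(0) \prec_w w(1) \prec_w w(2) \prec_w \cdots. \]
We use the following standard facts \cite[\S8.3]{BB05}. The inversion set $N(w)$ consists of the $t_{a,b}$ such that $(a,b)$ is an inversion of $\prec_w$. In particular, $s_iw$ is shorter than $w$ if and only if $i+1 \prec_w i$. The letter $s_i$ is absent from the reduced words of $w$ if and only if no inversion $(a,b)$ satisfies $a \leq i < b$. The \emph{cover reflections} of $w$ are the $ws_jw^{-1}$ with $w(j)>w(j+1)$.

\paragraph{Coxeter elements and sortable elements}
A \emph{\textsc{Coxeter} element} $c$ is given by a word containing each $s_i$ once. Its \emph{coloring} $\ZZ = L \sqcup R$ puts $j$ in $L$ if $s_{j-1}$ precedes $s_j$ in this word, and in $R$ otherwise. Both colors are nonempty unions of classes modulo $n$. Applying the letters from right to left shows that $L = \{ j \mid c(j)>j \}$, so $L$ and $R$ are the sets $\overline{L_c}$ and $\overline{R_c}$ of \cite{AY26}.

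The \emph{$c$-sorting word} of $w$ is the lexicographically leftmost subword of $c^\infty = ccc\cdots$ that is a reduced word for $w$. The element $w$ is \emph{$c$-sortable} if this subword never uses a letter after having skipped an occurrence of it.

\paragraph{TITOs and biclosed sets}
A \emph{TITO} is a total order on $\ZZ$ that is invariant under $x \mapsto x+n$. Two integers are in the same \emph{block} if finitely many integers lie between them for this order. The half-open interval of the order with ends $x$ and $x+n$ is disjoint from its other translates, so it meets each class modulo $n$ at most once. Hence every block is a union of classes modulo $n$ and is ordered like $\ZZ$, with the translation acting as a shift. A block is \emph{waxing} if $x \prec x+n$ on it, and \emph{waning} if $x+n \prec x$. A TITO is \emph{real} if it has no descent $(x,x+n)$.

A set of reflections is \emph{closed} if, with any two reflections, it contains all those whose positive root is a nonnegative combination of their two positive roots. It is \emph{biclosed} if it and its complement are closed.

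\begin{theorem}[\cite{BS24}]\label{thm:BS}
Sending an order to the set of reflections $t_{a,b}$ such that $(a,b)$ is an inversion, with $a \not\equiv b \bmod n$, is a bijection from the real TITOs to the biclosed sets.
\end{theorem}

We write $\tito(B)$ for the real TITO of a biclosed set $B$. For $w \in W$, the order $\tito(N(w))$ is $\prec_w$, which consists of one waxing block.

\paragraph{Noncrossing partitions}
Let $\ell_T(x)$ be the least number of reflections with product $x$. Then $\NC(W,c)$ is the set of $x \in W$ with $\ell_T(x)+\ell_T(x^{-1}c) = \ell_T(c)$. Its planar model is drawn on an annulus, and we read it on the universal cover. This is a vertical strip with the integer $j$ at height $j$, on the left edge if $j \in L$ and on the right edge if $j \in R$.

A partition $P$ of $\ZZ$ is \emph{noncrossing} if, for all distinct parts $U,V$ and all $i<j<k<l$:
\begin{itemize}
\item[(N1)] if $i,k \in U$ and $j,l \in V$, then $j$ and $k$ have different colors;
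\item[(N2)] if $i,l \in U$ and $j,k \in V$, then $j$ and $k$ have the same color.
\end{itemize}
These conditions say that no chord of $U$ crosses a chord of $V$ in the strip. We call $P$ \emph{admissible} if it is noncrossing, translation by $n$ permutes its parts, and every infinite part contains both colors. Admissible partitions are the lifts of the noncrossing partitions of the annulus with no dangling annular block: a disk lifts to the translates of a finite part, and an annular block lifts to an infinite part.

For admissible $P$, define a permutation $\pi(P)$ of $\ZZ$ as follows. On a finite part, it is the cycle that lists the elements of $L$ increasingly and then those of $R$ decreasingly. On an infinite part $U$, it sends each element of $U \cap L$ to the next larger one, and each element of $U \cap R$ to the next smaller one.

\begin{theorem}[{\cite[2.19]{Dig06}, \cite[Theorem 3.25]{BR25}}]\label{thm:model}
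The map $\pi$ is a bijection from the admissible partitions of $\ZZ$ to $\NC(W,c)$.
\end{theorem}

\paragraph{Reading's map}
For a $c$-sortable element $w$, the element $nc_c(w)$ is the product of the cover reflections of $w$, each taken once, in an order prescribed by the $c$-sorting word. We will not need to know this order.

\begin{theorem}[{\cite[\S8]{RS11}}]\label{thm:RS}
If $w$ is $c$-sortable, then $nc_c(w) \in \NC(W,c)$.
\end{theorem}

\section{Sortable affine permutations}\label{sec:sortable}

In this section we rewrite pattern avoidance as a closure property of inversions and prove Theorem \ref{thm:A}.

\subsection{Aligned orders}

\begin{definition}
Let $\prec$ be a total order on $\ZZ$. A triple $i<j<k$ is \emph{forbidden} if $k \prec i \prec j$ and $j \in L$, or if $j \prec k \prec i$ and $j \in R$. The order is \emph{aligned} (for $c$) if it has no forbidden triple. Equivalently, whenever $i<j<k$ and $k \prec i$,
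\begin{equation}\label{eq:aligned}
j \in L \;\Rightarrow\; j \prec i \qquad\text{and}\qquad j \in R \;\Rightarrow\; k \prec j.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:sub}
Let $(a,b)$ be an inversion of an aligned order. If $a \leq u<v \leq b$, $u \in R \cup \{a\}$ and $v \in L \cup \{b\}$, then $(u,v)$ is an inversion.
\end{lemma}

\begin{proof}
We have $v \prec a$, either because $v=b$ or by \eqref{eq:aligned} for $a<v<b$. Then $v \prec u$, either because $u=a$ or by \eqref{eq:aligned} for $a<u<v$.
\end{proof}

\subsection{Proof of the pattern criterion}

\thmA*

\begin{proof}[Proof of Theorem \ref{thm:A}]
We show that $w$ is $c$-sortable if and only if $\prec_w$ is aligned. We argue for all words $c$ at once, by induction on the position in $c^\infty$ of the last letter of the sorting word. The identity is sortable and aligned, so let $w \neq 1$.

Let $s=s_i$ be the first letter of $c$, so that $i \in R$ and $i+1 \in L$. Moving $s$ to the end gives a word for $c'=scs$, with $c^\infty = s\,(c')^\infty$. The coloring of $c'$ is obtained by exchanging the colors of the classes of $i$ and $i+1$.

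\emph{Case 1: $i+1 \prec_w i$.} The $c$-sorting word of $w$ is $s$ followed by the $c'$-sorting word of $sw$, so $w$ is $c$-sortable if and only if $sw$ is $c'$-sortable. By induction, it suffices to show that $s$ matches the forbidden triples of $(w,c)$ with those of $(sw,c')$.

The permutation $s$ carries $\prec_w$ to $\prec_{sw}$ and the coloring of $c$ to that of $c'$. It is increasing on every triple that contains no translate of $\{i,i+1\}$ by a multiple of $n$, which settles these triples. Up to translation, the other triples are $a<i<i+1$ and $i<i+1<b$, and they are forbidden on neither side. Indeed, for $(w,c)$ they would have to appear as $i,i+1,a$ or $b,i,i+1$, whereas $i+1 \prec_w i$. For $(sw,c')$ they would have to appear as $i+1,a,i$ or $i+1,b,i$, whereas $i \prec_{sw} i+1$.

\emph{Case 2: $i \prec_w i+1$.} The sorting word skips the first letter of $c^\infty$. Suppose that $s$ occurs in the reduced words of $w$. Then $w$ is not $c$-sortable. Moreover some inversion $(a,b)$ has $a \leq i<i+1 \leq b$, while $(i,i+1)$ is not an inversion, so $\prec_w$ is not aligned by Lemma \ref{lem:sub}.

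Suppose now that $s$ does not occur. Then $w$ is $c$-sortable if and only if it is $c'$-sortable. No integer congruent to $i$ or $i+1$ lies strictly between the two ends of an inversion, so the colors of these classes play no role in \eqref{eq:aligned}. Thus $\prec_w$ is aligned for $c$ if and only if it is aligned for $c'$, and the induction hypothesis for $(w,c')$ concludes.
\end{proof}

\section{Sortable biclosed sets and noncrossing partitions of the strip}\label{sec:runs}

In this section we pass from orders to partitions and back. We will use the \emph{mirror symmetry}, which negates all integers, reverses the order $\prec$ and exchanges the two colors. Explicitly, $x \prec^* y$ means $-y \prec -x$, and $L^* = -R$, $R^* = -L$. It exchanges the two implications in \eqref{eq:aligned}. It reverses the sequence of blocks of a TITO and keeps each of them waxing or waning.

\subsection{From orders to partitions}\label{ssec:sortable}

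\begin{definition}[\cite{AY26}]\label{def:sortable}
A TITO is \emph{$c$-sortable} if it is aligned and consists either of one waxing block, or of blocks $X \prec M \prec Y$ where $M$ is waning and contains both colors, and $X \subset L$ and $Y \subset R$ are waxing. Here $X$ and $Y$ may be absent. A biclosed set $B$ is \emph{$c$-sortable} if $\tito(B)$ is, and its image is then
\begin{equation}\label{eq:map}
\ncA(B) = \pi\bigl(\Run(\tito(B))\bigr).
\end{equation}
\end{definition}

A $c$-sortable TITO is real, since a descent $(x,x+n)$ would make $x+n\ZZ$ a waning block of one color. Lemma \ref{lem:admissible} below shows that \eqref{eq:map} makes sense. It is the composite map of \cite[\S4.1]{AY26}, which draws an arc for each descent and applies the rule defining $\pi$ to the resulting chains and loops. These chains and loops are our finite and infinite runs.

The condition on blocks has a simpler form.

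\begin{lemma}\label{lem:blocks}
An aligned TITO is $c$-sortable if and only if one of its blocks contains both colors.
\end{lemma}

\begin{proof}
The condition is clearly necessary. For the converse, we first show that for any two distinct blocks $X \prec Y$:
\begin{itemize}
\item[(a)] if $Y$ meets $L$, then $X$ is waxing and $Y$ is waning;
\item[(b)] if $X$ meets $R$, then $X$ is waning and $Y$ is waxing.
\end{itemize}
Let $j \in Y \cap L$, and choose $i,k \in X$, congruent modulo $n$, with $i<j<j+n<k$. Since $k \prec j$, \eqref{eq:aligned} gives $j+n \prec j$, so $Y$ is waning. If $X$ were waning, we would have the forbidden pattern $k \prec i \prec j$. This proves (a), and (b) is its mirror image.

Now let $M$ be a block containing both colors. If it is the only block, we are done, whether it is waxing or waning. Otherwise, (a) and (b) show that $M$ is waning and that all other blocks are waxing. A block before $M$ is then contained in $L$ by (b), and is therefore the first block by (a). Symmetrically, a block after $M$ is contained in $R$ and is the last block.
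\end{proof}

\begin{lemma}\label{lem:admissible}
If $\prec$ is a $c$-sortable TITO, then $\Run(\prec)$ is admissible.
\end{lemma}

\begin{proof}
Translation by $n$ permutes the runs. Two distinct runs are disjoint intervals, so we may name them so that $U \prec V$. Let $i<j<k$. If $j \in U$ and $i,k \in V$, then $j \prec k \prec i$, so $j \in L$. If $j \in V$ and $i,k \in U$, then $k \prec i \prec j$, so $j \in R$. Applied to the two middle integers in (N1) and (N2), this gives both conditions.

An infinite run contains two integers $x+pn \prec x$ with $p>0$, so it lies in the waning block $M$. It contains the interval between these two integers, which meets every residue class of $M$. Hence it contains both colors.
\end{proof}

\subsection{From partitions to orders}

Let $P$ be a partition of $\ZZ$. The next definition records the inversions that Lemma \ref{lem:sub} deduces from the arcs of $P$.

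\begin{definition}\label{def:step}
We write $v \to u$, and call this a \emph{step along} the arc $(a,b)$ of $P$, if
\[ a \leq u<v \leq b, \qquad u \in R \cup \{a\}, \qquad v \in L \cup \{b\}. \]
A \emph{path} is a nonempty sequence of consecutive steps. For $i<k$, we set $k \prec_P i$ if there is a path from $k$ to $i$, and $i \prec_P k$ otherwise.
\end{definition}

In the strip, a step goes down and passes from the left of an arc to its right, the two ends of the arc counting for both sides. The construction commutes with the mirror symmetry, which turns $v \to u$ into $-u \to -v$.

\begin{lemma}\label{lem:order}
The relation $\prec_P$ is an aligned total order.
\end{lemma}

\begin{proof}
Let $i<j<k$ and take a path from $k$ to $i$. If it visits $j$, then $k \prec_P j$ and $j \prec_P i$. Otherwise, one of its steps $v \to u$ has $u<j<v$. If $j \in L$, then $j \to u$ is a step along the same arc, so $j \prec_P i$. If $j \in R$, then $v \to j$ is a step, so $k \prec_P j$. This proves \eqref{eq:aligned}.

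Any two distinct integers are related in exactly one direction, so it remains to exclude the two possible cycles on a triple $i<j<k$. The cycle $i \prec_P j \prec_P k \prec_P i$ contradicts \eqref{eq:aligned}. The cycle $k \prec_P j \prec_P i \prec_P k$ is impossible because paths can be concatenated.
\end{proof}

\begin{proposition}\label{prop:key}
If $P$ is noncrossing, then $\Run(\prec_P) = P$.
\end{proposition}

\begin{proof}
We show that the descents of $\prec_P$ are the arcs of $P$. Fix an arc $(a,b)$ and let
\[ Z = \{b\} \cup \{ j \in R \mid a<j<b \}. \]

\emph{Claim: if $v \to u$ with $v \in Z$ and $u \notin Z$, then $u=a$ or $a \to u$.}
Let the step be along $(p,q)$. If $(p,q)=(a,b)$, then $u=a$. Otherwise, the two arcs overlap, as $\max(a,p)<v \leq \min(b,q)$. So they belong to different parts and have four distinct ends. If $v \in L$ then $v=b$, and if $v \in R$ then $v=q$. We are therefore in one of the two columns below, and the noncrossing conditions give the same conclusions in both:
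\[
\begin{array}{c|c|c|c}
 & b<q \text{ and } b \in L & q<b \text{ and } q \in R & \text{conclusion} \\ \hline
a<p & a<p<b<q, \text{ (N1)} & a<p<q<b, \text{ (N2)} & p \in R \\
p<a & p<a<b<q, \text{ (N2)} & p<a<q<b, \text{ (N1)} & a \in L
\end{array}
\]
If $u>a$, then $u \in R$, by the first row when $u=p$ and by definition of a step otherwise. This would put $u$ in $Z$. If $u<a$, then $p \leq u<a<q$ and $a \in L$ by the second row, so $a \to u$ is a step along $(p,q)$. The claim follows.

\emph{Every arc is a descent.} We have $b \to a$. Suppose that $b \prec_P j \prec_P a$. Up to the mirror symmetry, either $j<a$, or $a<j<b$ and $j \in L$. Then $j<b$, so there is a path from $b$ to $j$, and $j \notin Z$. By the claim, applied to the first step that leaves $Z$, either $j=a$ or there is a path from $a$ to $j$. Both contradict $j \prec_P a$.

\emph{Every descent is an arc.} Let $(u,v)$ be a descent. A path from $v$ to $u$ has no intermediate point, so it is one step along some arc $(a,b)$. Then $v \to a$ and $b \to u$ are steps too. Since $a$ comes immediately after $b$, we get $v \preceq_P b \prec_P a \preceq_P u$. Since $u$ comes immediately after $v$, this forces $(u,v)=(a,b)$.
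\end{proof}

\begin{example}
Let $n=2$ and $c=s_0s_1$, so that $L$ is the set of odd integers. If the parts of $P$ are the translates of $\{0,3\}$, the steps are the translates of $3 \to 0$, $3 \to 2$ and $1 \to 0$. The order $\prec_P$ reads $\dots,1,-2,3,0,5,2,\dots$, which is the one-line notation of the $c$-sortable element $s_0s_1$.

If the parts are the translates of $\{1,4\}$, the steps are the translates of $4 \to 1$, $4 \to 2$, $3 \to 1$ and $3 \to 2$. The order reads $\dots,6,3,4,1,2,-1,\dots$ and is one waning block, with finite runs. It gives the preimage of the reflection $t_{1,4}$, which is not in the image of $nc_c$.
\end{example}

\section{The extension of Reading's bijection}\label{sec:bijection}

In this section we show that the two constructions of Section \ref{sec:runs} are inverse to each other and compare them with $nc_c$.

\subsection{The inverse map}

\begin{lemma}\label{lem:surj}
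If $P$ is admissible, then $\prec_P$ is a $c$-sortable TITO.
\end{lemma}

\begin{proof}
The order $\prec_P$ is aligned by Lemma \ref{lem:order}, and it is translation-invariant because $P$ is. By Lemma \ref{lem:blocks}, we only have to rule out that every block has a single color.

In that case there are at least two blocks, so there are inversions $(i,k)$ with $k-i$ arbitrarily large. Steps have bounded length, since $P$ has at most $n$ arcs up to translation. Hence some path has at least $n$ steps and visits two congruent integers, whose block $M$ is waning. Up to the mirror symmetry, $M \subset L$. For $i<j$ in $M$, choose $p$ with $j<i+pn$. Then $i+pn \prec_P i$, and \eqref{eq:aligned} gives $j \prec_P i$. So the block $M$ is decreasing, and is therefore a run. By Proposition \ref{prop:key}, it is an infinite part of $P$ of a single color, a contradiction.
\end{proof}

\begin{lemma}\label{lem:inj}
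If $\prec$ is a $c$-sortable TITO and $P = \Run(\prec)$, then $\prec_P$ equals $\prec$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:sub} and transitivity, every inversion of $\prec_P$ is an inversion of $\prec$. Let $y$ come immediately after $x$ for $\prec$. If $x<y$, it follows that $x \prec_P y$. If $x>y$, then $(y,x)$ is an arc of $P$, and again $x \prec_P y$. So the two orders agree on each block of $\prec$.

It remains to compare the blocks $X \prec M \prec Y$ of Definition \ref{def:sortable}. Let $x \in X$ and $m \in M$, and choose $p,q>0$ with $m<x+pn<m+qn$. We know that $x \prec_P x+pn$ and $m+qn \prec_P m$. As $\prec_P$ is aligned and $x+pn \in L$, we get $x+pn \prec_P m$. Thus $X \prec_P M$, and symmetrically $M \prec_P Y$.
\end{proof}

\subsection{Proof of the main theorem}

\thmB*

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Lemma \ref{lem:admissible}, $\Run$ sends $c$-sortable TITOs to admissible partitions. By Lemma \ref{lem:surj}, $P \mapsto {\prec_P}$ goes the other way. These maps are mutually inverse by Proposition \ref{prop:key} and Lemma \ref{lem:inj}. With Theorems \ref{thm:BS} and \ref{thm:model}, this shows that $\ncA = \pi \circ \Run \circ \tito$ is a composite of three bijections.

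Let $w$ be $c$-sortable. The order $\prec_w$ is one waxing block and is aligned by Theorem \ref{thm:A}, so $N(w)$ is $c$-sortable. We have $nc_c(w) = wzw^{-1}$, where $z$ is the product, in some order, of the generators $s_j$ with $w(j)>w(j+1)$. These cannot be all the generators, so the maximal intervals of $\ZZ$ on which $w$ decreases are finite. On each of them, $z$ is a product of all the adjacent transpositions, each taken once, and is thus a single cycle. Hence the orbits of $nc_c(w)$ are the runs of $\prec_w$, and they are finite.

By Theorems \ref{thm:RS} and \ref{thm:model}, $nc_c(w) = \pi(Q)$ for some admissible $Q$. An infinite part would give infinite orbits, so the parts of $Q$ are finite and are the orbits of $\pi(Q)$. Therefore $Q = \Run(\prec_w)$, that is $nc_c(w) = \ncA(N(w))$.
\end{proof}

\subsection*{Remarks and questions}

\subparagraph*{A formula for the inverse}
The proof shows that the $c$-sortable biclosed set sent to $\pi(P)$ is
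\[ \{\, t_{i,k} \mid i \not\equiv k \bmod n \text{ and there is a path from } k \text{ to } i \,\}. \]
The same formula covers finite and infinite biclosed sets.

\subparagraph*{Finite type $A$}
Lemma \ref{lem:order} and Proposition \ref{prop:key} do not use periodicity, and they hold on any colored finite interval of $\ZZ$. With the first paragraphs of the proofs of Lemmas \ref{lem:admissible} and \ref{lem:inj}, they recover the bijection of \cite{Rea07} between pattern avoiding permutations and noncrossing partitions.

\subparagraph*{Other affine types}
Biclosed sets also have models by total orders in types $\widetilde B$, $\widetilde C$ and $\widetilde D$ \cite{BS24}. We have not examined whether Definition \ref{def:step} can be adapted to these types.

\phantomsection
\end{document}
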